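\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Clique transversals in chordal graphs\\ with every edge in a large clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cooper, Grzesik and Kr\'al' proved that a chordal graph on $n\ge 5$ vertices with every edge in a clique of size four
has a clique transversal of size at most $2(n-1)/7$. We replace four by an arbitrary $k$ and show that
the optimal ratio is $(\ln k-\Theta(\ln\ln k))/k$. For $k=5$ we prove the bound $(n-1)/4$, so the bound $n/4$,
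which Tuza and Erd\H os et al.\ proposed for $k=4$, holds exactly when $k\ge 5$.
If $k=5$ and no two maximal cliques share five vertices, we obtain the bound $\lfloor(9n-11)/37\rfloor$ for $n\ge 10$,
and this is attained for every such $n$.
\end{abstract}

\section{Introduction}

We study how few vertices suffice to meet all maximal cliques of a chordal graph whose edges lie in large cliques.
A graph is {\em chordal} if all its induced cycles are triangles.
A {\em clique} is any set of pairwise adjacent vertices, and a {\em $k$-clique} is one of size $k$.
A {\em clique transversal} of $G$ is a set that meets every maximal clique with at least two vertices,
and $\tau(G)$ is the least size of such a set.
As in~\cite{cgk}, a chordal graph is {\em $k$-chordal} if each of its edges lies in a $k$-clique.
This does not exclude maximal cliques with fewer than $k$ vertices.
Let $c_k$ be the supremum of $\tau(G)/|V(G)|$ over all $k$-chordal graphs $G$.

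It is known that $c_2=1/2$~\cite{aigner} and $c_3=1/3$~\cite{tuza}.
Tuza~\cite{tuza} and Erd\H os, Gallai and Tuza~\cite{egt} asked whether $c_4=1/4$.
Flotow~\cite{flotow} found counterexamples, and Andreae and Flotow~\cite{af} showed that $c_4\ge 2/7$.
Andreae~\cite{andreae} matched this lower bound for graphs with no $5$-clique.
Finally, Cooper, Grzesik and Kr\'al'~\cite{cgk} proved that $\tau(G)\le\lfloor 2(n-1)/7\rfloor$
for all $4$-chordal graphs on $n\ge 5$ vertices, and that this is optimal for each $n$.
For $k\ge 5$, Tuza~\cite{tuza} treated strongly chordal and split graphs,
but we know of no upper bound below $2/7$ for general $k$-chordal graphs.

Our first result covers all $k$. The function $W$ is defined by $W(x)e^{W(x)}=x$.

\begin{theorem}\label{thm-k}
For every $k\ge 4$, we have $c_k\le (W(k-1)+1)/(k-1)$. As $k\to\infty$,
\[\frac{\ln k-(2+o(1))\ln\ln k}{k}\le c_k\le\frac{\ln k-\ln\ln k+1+o(1)}{k}.\]
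\end{theorem}

Our second result shows that the bound $n/4$ becomes true at $k=5$.

\begin{theorem}\label{thm-quarter}
Every $5$-chordal graph $G$ with $n$ vertices satisfies $\tau(G)\le (n-1)/4$.
\end{theorem}

The third result is an exact analogue of the theorem of~\cite{cgk} when maximal cliques do not overlap heavily.

\begin{theorem}\label{thm-exact}
Let $G$ be a $5$-chordal graph with $n\ge 10$ vertices, and suppose that exactly $q$ of its maximal cliques
share at least five vertices with another maximal clique. Then
\[\tau(G)\le\left\lfloor\frac{9(n+q)-11}{37}\right\rfloor.\]
For every $n\ge 10$, equality holds for some graph with $q=0$.
\end{theorem}

The graphs with $q=0$ are those with no induced copy of $K_7$ minus an edge; they may have arbitrarily large cliques.
The same method refines the theorem of~\cite{cgk} for $4$-chordal graphs with few maximal triangles and few heavy overlaps (Proposition~\ref{prop-four}).

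We have not been able to remove $q$ from Theorem~\ref{thm-exact}.
For unrestricted graphs our results therefore give only $0.243<9/37\le c_5\le 1/4$,
and they do not determine any $c_k$ with $k\ge 5$ exactly.

\begin{conjecture}
Every $5$-chordal graph $G$ with $n\ge 10$ vertices satisfies $\tau(G)\le(9n-11)/37$.
\end{conjecture}

The algorithm in Subsection~\ref{sub-basic} generalizes the basic algorithm of~\cite{cgk}.
The lower bound in Theorem~\ref{thm-k} is Alon's random construction~\cite{alon}, with the second-order term made explicit,
turned into a split graph as in~\cite{tuza}. The function $W$ also appears in the hypergraph bounds of Lu and Wang~\cite{luwang}.
The examples for Theorem~\ref{thm-exact} combine the idea of~\cite{af} with the extremal hypergraph of Lai and Chang~\cite{laichang}.

\section{Tree-decompositions of chordal graphs}

For a family $\cF$ of sets, a {\em transversal} is a set meeting every member, and $\tau(\cF)$ is the least size of a transversal.

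In this section, $G$ is a connected $k$-chordal graph with at least one edge.
We fix a {\em clique tree} $T$ of $G$. This is a tree whose nodes are the maximal cliques of $G$,
such that the nodes containing any given vertex form a subtree~\cite{gavril}.
A node is {\em small} if it has fewer than $k$ vertices, and {\em large} otherwise.
If $T$ is rooted, then each node $C$ has a vertex that lies only in $C$ and descendants of $C$, because no node is contained in its parent.

A {\em side} of a node $Q$ is a component $K$ of $T-Q$.
Let $S_K$ be the intersection of $Q$ with its neighbor in $K$, and let $P_K$ be the set of vertices that lie in a node of $K$ but not in $Q$.
Then $S_K$ is a non-empty proper subset of $Q$, and every node of $K$ is contained in $S_K\cup P_K$.
The sets $P_K$ are non-empty and partition $V(G)\setminus Q$.

\begin{lemma}\label{lm-three}
A small node $Q$ has at least three vertices and at least three sides.
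Each pair of vertices of $Q$ lies in a large node of some side $K$, and hence in $S_K$.
\end{lemma}

\begin{proof}
The second assertion holds because $G$ is $k$-chordal.
So the proper subsets $S_K$ of $Q$ cover all pairs in $Q$.
This is impossible if $|Q|=2$, and it is never possible with two proper subsets.
\end{proof}

\begin{lemma}\label{lm-count}
The sum of $k-|Q|+2$ over all small nodes $Q$ is at most $|V(G)|$.
\end{lemma}

\begin{proof}
Root $T$. Let $n_X$ be the number of vertices in a node $X$ and its descendants,
and let $a_X$ be the sum in question restricted to these nodes.
We show by induction that $n_X\ge\max\{|X|,k\}+a_X$. We have
\[n_X=|X|+\sum_Y (n_Y-|X\cap Y|),\]
where $Y$ runs over the children of $X$. Each summand is at least $a_Y$, which suffices if $X$ is large.
If $X$ is small, there are at least two summands, and each is at least $a_Y+k-|X|+1$.
Then $n_X\ge k+(k-|X|+2)+\sum_Y a_Y=k+a_X$.
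\end{proof}

A family $\cF$ of nodes is {\em critical} if deleting any member decreases $\tau(\cF)$.
Every family of nodes has a critical subfamily with the same value of $\tau$.
Given $\cF$ and a side $K$, let $\cF_K$ consist of the members of $\cF$ in $K$, and put $\tau_K=\tau(\cF_K)$.

\begin{lemma}\label{lm-critical}
Let $\cF$ be critical and $Q\in\cF$. Then $\tau(\cF)=1+\sum_K\tau_K$, the sum being over the sides of $Q$.
Every transversal of $\cF_K$ that meets $Q$ has at least $\tau_K+1$ vertices.
\end{lemma}

\begin{proof}
Some transversal $X$ of $\cF\setminus\{Q\}$ has $\tau(\cF)-1$ vertices, and $X$ must avoid $Q$.
Hence $X\cap P_K$ is a transversal of $\cF_K$, and $\sum_K\tau_K\le\tau(\cF)-1$.
Conversely, minimum transversals of the families $\cF_K$ together with one vertex of $Q$ form a transversal of $\cF$.
If one of them met $Q$, the extra vertex could be omitted, which is impossible.
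\end{proof}

Our inductions use the following decomposition. Let $\cF$ be critical, let $K$ be a side of $Q\in\cF$, and let $\cB\subseteq\cF$.
To {\em split $K$ along $\cB$}, root $T$ at $Q$ and define the following.
\begin{itemize}
\item $C_1,\ldots,C_r$ are the members of $\cB$ in $K$ that have no proper ancestor in $K$ belonging to $\cB$,
and $e_i$ is the intersection of $C_i$ with its parent.
\item The {\em lower sides} are the sides $L$ of the nodes $C_i$ that do not contain $Q$.
\item The {\em middle nodes} are the nodes of $K$ that are neither some $C_i$ nor in a lower side.
Their union together with $S_K$ is $U$, and $\cR$ is the family of middle nodes that belong to $\cF$.
\end{itemize}
Each $e_i$ is a subset of $U$. Classifying vertices by their highest node gives
\begin{equation}\label{eq-vertices}
|P_K|=|U\setminus S_K|+\sum_{i=1}^r|C_i\setminus e_i|+\sum_L|P_L|.
\end{equation}
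A transversal of $\cR\cup\{S_K,e_1,\ldots,e_r\}$, together with transversals of all $\cF_L$, is a transversal of $\cF_K$ that meets $Q$.
By Lemma~\ref{lm-critical},
\begin{equation}\label{eq-split}
\tau_K+1\le\tau(\cR\cup\{S_K,e_1,\ldots,e_r\})+\sum_L\tau_L.
\end{equation}

\section{Clique transversals in chordal graphs}

We first describe a weighted elimination algorithm, which gives the upper bounds in Theorem~\ref{thm-k}.
Combined with Lemma~\ref{lm-critical}, it gives Theorem~\ref{thm-quarter}.
For Theorem~\ref{thm-exact}, the algorithm is replaced by an inequality for hypergraphs.

\subsection{Basic algorithm}\label{sub-basic}

Call real numbers $R>1$ and $w_1\ge\cdots\ge w_{k-1}=1$ {\em admissible} if the following holds:
whenever indices $j_1,\ldots,j_d$, not necessarily distinct, satisfy $1+\sum_i w_{j_i}<R$,
all of them are at least two and $\sum_i(w_{j_i-1}-w_{j_i})\le 1$.

\begin{lemma}\label{lm-alg}
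Let $R,w_1,\ldots,w_{k-1}$ be admissible and let $G$ be a chordal graph with $n$ vertices.
Let $\cM$ be a family of maximal cliques of size at least two, and let $\cD$ be a multiset of non-empty cliques of size less than $k$. Then
\[R\cdot\tau(\cM\cup\cD)\le n+\sum_{e\in\cD}w_{|e|}+\sum_{Q\in\cM,\ |Q|<k}(w_{|Q|-1}-1).\]
If $R\le k-1$ and some $C\in\cM$ with $|C|\ge k$ has a vertex $x$ in no other member of $\cM\cup\cD$,
then the right side can be decreased by one.
\end{lemma}

\begin{proof}
We use a perfect elimination ordering of $G$, that is, an ordering in which each vertex $v$ and its later neighbors form a clique $B(v)$.
It is standard that such an ordering exists and can be chosen to end with any prescribed clique.
Every maximal clique equals $B(v)$ for its first vertex $v$.

The algorithm maintains a multiset of cliques called {\em tuples}, initially $\cD$.
Each vertex holds one unit of money, each tuple $e$ holds $w_{|e|}$, and each $Q\in\cM$ with $|Q|<k$ initially holds $w_{|Q|-1}-1$.
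The vertices are deleted in order. Just before $v$ is deleted, we apply the first of these rules that fits.
\begin{description}
\item[Rule 1.] The vertex $v$ is in no tuple. If $B(v)\in\cM$, we make a new tuple of $\min\{|B(v)|,k\}-1$ vertices of $B(v)\setminus\{v\}$,
using the money of $v$ and $B(v)$. Otherwise we do nothing.
\item[Rule 2.] The vertex $v$ and the tuples containing it hold at least $R$ in total.
We pay $R$ to select $v$, and we delete these tuples.
\item[Rule 3.] We remove $v$ from all tuples containing it.
By admissibility, none becomes empty, and the unit of $v$ covers the increase in the money they must hold.
\end{description}
Every tuple that is ever present contains a selected vertex at the end.
If $Q=B(v)\in\cM$, then either $v$ lies in a tuple at its turn, and this tuple is a subset of $Q$, or Rule~1 creates a tuple inside $Q$.
So the selected vertices form a transversal, and each of them was paid for with $R$ units.

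For the last assertion, let the ordering end with $C$, and pause when only $C$ remains.
All other members of $\cM$ have been dealt with, and $x$ is in no tuple.
If no tuple remains, we select one vertex of $C$, and at least $|C|-R\ge 1$ is left over.
Otherwise, meeting the remaining tuples also meets $C$.
We then continue without creating tuples, and the unit of $x$ is left over.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm-k}]
Let $p\in(0,1)$ satisfy $(1-p)^{k-1}=p$. Put $R=1/p$ and $w_j=(1-p)^j/p$.
These numbers are admissible, since $w_{k-1}=1$, $w_1=R-1$ and $w_{j-1}-w_j=w_j/(R-1)$.
Let $G$ be a connected $k$-chordal graph with $n\ge 2$ vertices. Lemma~\ref{lm-alg} gives
\[\tau(G)\le pn+\sum_{Q\text{ small}}f(|Q|),\qquad\text{where } f(j)=(1-p)^{j-1}-p.\]
The function $f$ is convex, $f(3)<1$ and $f(k)=0$. Hence, for $3\le j\le k$,
\[f(j)\le\frac{k-j}{k-3}\le\frac{k-j+2}{k-1}.\]
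Lemmas~\ref{lm-three} and~\ref{lm-count} now yield $\tau(G)\le pn+n/(k-1)$, and this extends to disconnected graphs by addition.
Finally, $p\le e^{-(k-1)p}$ implies $(k-1)p\le W(k-1)=\ln k-\ln\ln k+o(1)$.
\end{proof}

\subsection{$5$-chordal graphs}

Let $k=5$, $R=4$ and $(w_1,w_2,w_3,w_4)=(3,2,\frac32,1)$.
The non-empty multisets of indices with total weight less than three are $\{2\}$, $\{3\}$, $\{4\}$, $\{3,4\}$ and $\{4,4\}$.
For each of them $\sum_i(w_{j_i-1}-w_{j_i})\le 1$, so these numbers are admissible.

\begin{proof}[Proof of Theorem~\ref{thm-quarter}]
We may assume that $G$ is connected and has an edge. Let $\cF$ be a critical family of nodes with $\tau(\cF)=\tau(G)$.
Suppose first that all members of $\cF$ are large. Root $T$, and take a member farthest from the root.
It has a vertex in no other member, so Lemma~\ref{lm-alg} gives $4\tau(G)\le n-1$.

To handle small members, we show by induction on the number of nodes of $K$ that
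\begin{equation}\label{eq-quarter}
|P_K|\ge 4\tau_K+1\qquad\text{for every side $K$ of a small member $Q\in\cF$.}
\end{equation}
This is clear if $\cF_K$ is empty. Otherwise, split $K$ along the family of small members of $\cF$.
Each $C_i$ has at least two lower sides by Lemma~\ref{lm-three}.
Also $|C_i\setminus e_i|+2\ge w_{|e_i|}+1$, as one checks for $|e_i|=1,2,3$. By~\eqref{eq-vertices} and induction,
\[|P_K|\ge|U|-|S_K|+\sum_{i=1}^r w_{|e_i|}+r+4\sum_L\tau_L.\]
Apply Lemma~\ref{lm-alg} to $G[U]$ with $\cM=\cR$ and $\cD=\{S_K,e_1,\ldots,e_r\}$. All members of $\cR$ are large.
If $r=0$, then $\cR=\cF_K$, and a member of $\cR$ farthest from $Q$ has a vertex lying in no other member and not in $S_K$.
In that case the last assertion of the lemma applies. So for every $r$,
\[|U|+w_{|S_K|}+\sum_{i=1}^r w_{|e_i|}+r\ge 4\tau(\cR\cup\cD)+1.\]
Since $|S_K|\le 3$, we have $|S_K|+w_{|S_K|}\le\frac92$.
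Together with~\eqref{eq-split}, this gives $|P_K|\ge 4\tau_K+\frac12$, and~\eqref{eq-quarter} follows by integrality.

If $\cF$ has a small member $Q$, then Lemmas~\ref{lm-three} and~\ref{lm-critical} and~\eqref{eq-quarter} give
$n=|Q|+\sum_K|P_K|\ge 3+4(\tau(G)-1)+3>4\tau(G)+1$.
\end{proof}

\subsection{Maximal cliques with small intersections}

We use two published bounds for a hypergraph $H$ with $n$ vertices and $m$ edges.
If $H$ is $3$-uniform, then $4\tau(H)\le n+m$ (Tuza~\cite{tuza}; Chv\'atal and McDiarmid~\cite{cm}).
If $H$ is $4$-uniform, then $9\tau(H)\le 2(n+m)$ (Lai and Chang~\cite{laichang}).
We extend the second bound by weighted reductions of the kind used by Thomass\'e and Yeo~\cite{ty}.

Consider hypergraphs with edges of sizes one to four, repetitions allowed, in which some edges of size four are {\em marked}.
A marked edge $e$ comes with a vertex $a\in e$, its {\em apex}, and a pair $B\subseteq e\setminus\{a\}$.
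A set {\em doubles} $e$ if it contains $a$ and meets $B$.
Let $\tau^*(H)$ be the minimum, over all transversals $X$, of $|X|$ minus the number of marked edges doubled by $X$.
Unmarked edges of sizes $1,2,3,4$ have weights $\omega(e)=7,5,3,2$, respectively, and marked edges have weight $\frac32$.

\begin{lemma}\label{lm-hyper}
Every such hypergraph $H$ satisfies $9\tau^*(H)\le 2|V(H)|+\sum_e\omega(e)$.
\end{lemma}

\begin{proof}
Call the right side the weight of $H$, and let $H$ be a counterexample with the fewest vertices.
Suppose that $e$ is marked, with apex $a$ and pair $B$.
If $a$ is in no other edge, delete $a$ and replace $e$ by the unmarked edge $e\setminus\{a\}$.
This lowers the weight and does not lower $\tau^*$.
Otherwise, delete $a$ and all edges containing it, and add $B$ as an edge. The weight changes by at most $-2-3+5=0$.
Again $\tau^*$ does not decrease, since adding $a$ to a transversal of the new hypergraph gives a transversal of $H$ that also doubles $e$.
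Both cases contradict minimality, so no edge is marked.

{\em Taking} a vertex means deleting it and all edges containing it; this lowers $\tau$ by at most one.
{\em Discarding} a vertex means deleting it from the vertex set and from all edges; this does not lower $\tau$.
A vertex whose edges have total weight at least seven could be taken, so there is none.
An isolated vertex, a vertex in just one edge, or a vertex in just two edges, both of size four, could be discarded without raising the weight.
Hence the sizes of the edges at each vertex are $(3,3)$, $(3,4)$ or $(4,4,4)$.

Let $\{u,v,z\}$ be an edge, and let $f_u,f_v,f_z$ be the second edges at its vertices.
If two of these coincide, say $f_u=f_v$, take $u$ and discard the now isolated vertex $v$; the weight drops by at least $7+2$.
So the three edges are distinct.
If $f_u$ and $f_v$ have size four, take $z$ and discard $u$ and $v$; the weight drops by at least $7+1+1$.
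If only $f_u$ has size four, take $z$ and discard $u$; the weight drops by $8+1$.
All of these contradict minimality.

Thus each component of $H$ is either $4$-uniform, or $3$-uniform and $2$-regular.
The bound of Lai and Chang handles the first kind.
A component of the second kind with $m$ edges has $3m/2$ vertices and weight $6m$, while $9\tau\le 45m/8<6m$.
\end{proof}

Until the proof of Theorem~\ref{thm-exact}, let $G$ be a connected $5$-chordal graph, and let $\cF$ be a critical family of nodes,
each of which shares at most four vertices with any other node. For a side $K$ of a member of $\cF$, put
\[s(K)=9|P_K|-37\tau_K.\]
Call $K$ {\em special} if $|S_K|=4$ and $S_K$ can be split into two pairs with the following property:
any two vertices from different pairs lie in a common transversal of $\cF_K$ of size at most $\tau_K+1$.
We call two such vertices {\em partners} for $K$.

\begin{lemma}\label{lm-special}
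A member $C$ of $\cF$ has at most $|C|-2$ special sides, and at most one if $|C|=5$.
\end{lemma}

\begin{proof}
If a non-empty set $X\subseteq C$ contains partners for $g$ sides, then $X$ extends to a transversal of $\cF$
of size at most $|X|+\sum_K\tau_K-g$. So $g\le|X|-1$ by Lemma~\ref{lm-critical}.
A set of $|C|-1$ vertices of $C$ contains partners for all special sides, which gives the first bound.
Suppose that $|C|=5$ and that $K$ and $K'$ are special. Then $S_K\cap S_{K'}$ contains three vertices.
For each of the two sides, only one of the three pairs of these vertices fails to be a pair of partners.
Hence some $X$ of size two has $g\ge 2$, a contradiction.
\end{proof}

\begin{lemma}\label{lm-sides}
Every side $K$ of a member $Q$ of $\cF$ has the following properties.
\begin{itemize}
\item[(a)] $s(K)\ge -1$, and $s(K)\ge 0$ unless $K$ is special.
\item[(b)] If $|S_K|\le 3$, then $s(K)\ge 4$.
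\item[(c)] If $|S_K|=2$ and $S_K$ lies in a large node of $K$, then $s(K)\ge 7$.
\item[(d)] If $\cF$ has no small member, then $s(K)\ge 4$ unless $K$ is special, and $s(K)\ge 3$ unless $\tau_K=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number of nodes of $K$. If $\cF_K$ is empty, then $s(K)\ge 9$.
Otherwise, split $K$ along $\cF$, so that $r\ge 1$ and $\cR$ is empty. Write $S=S_K$.
Let $g_i$ be the number of special lower sides of $C_i$, and put
\[\mu_i=9|C_i\setminus e_i|+\begin{cases}14&\text{if }|C_i|=3,\\ 8&\text{if }|C_i|=4,\\ -g_i&\text{if }|C_i|\ge 5.\end{cases}\]
Then $9|C_i\setminus e_i|+\sum_L s(L)\ge\mu_i$, where $L$ runs over the lower sides of $C_i$.
For large $C_i$, this follows from (a). For small $C_i$, all lower sides satisfy (b) and there are at least two of them;
if $|C_i|=3$, then at least two of them satisfy (c) by Lemma~\ref{lm-three}.

Let $H$ be the hypergraph on $U$ with edges $S,e_1,\ldots,e_r$. Mark $e_i$ if $|C_i|=5$, $|e_i|=4$ and $g_i=1$.
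In this case $e_i$ misses only one vertex of $C_i$. So it contains one of the two pairs of the special lower side $L$, and a vertex of the other pair.
We take these as the pair and the apex of $e_i$.
A set that doubles $e_i$ then extends to a transversal of $\cF_L$ with at most $\tau_L-1$ more vertices.
With $\delta=\tau^*(H)-1$, the argument for~\eqref{eq-split} gives $\tau_K\le\delta+\sum_L\tau_L$. Hence, by~\eqref{eq-vertices},
\begin{equation}\label{eq-eps}
s(K)\ge\varepsilon:=9|U\setminus S|+\sum_i\mu_i-37\delta.
\end{equation}
If $\tau_K<\delta+\sum_L\tau_L$, then even $s(K)\ge\varepsilon+37$.

Put $\rho_i=\mu_i-\frac92\omega(e_i)$, and note that $\frac92\omega(e)=\frac{81}2-9|e|$ when $|e|\le 3$. We obtain
\[\rho_i=\begin{cases}
\frac12&\text{if }|C_i|=3,\\
\frac72&\text{if }|C_i|=4,\\
\frac54&\text{if $e_i$ is marked},\\
9(|C_i|-5)-g_i+\frac92&\text{if $C_i$ is large and }|e_i|\le 3,\\
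9(|C_i|-5)-g_i&\text{otherwise}.
\end{cases}\]
By Lemma~\ref{lm-special}, $\rho_i\ge\frac54g_i$, and $\rho_i=0$ only if $e_i$ is an unmarked edge of size four.
Moreover, $\mu_i\ge 8$, with equality only if $e_i$ is marked, and $\mu_i\ge 17$ if $|e_i|\le 3$.
Multiplying the inequality of Lemma~\ref{lm-hyper} by $\frac92$ gives
\begin{equation}\label{eq-main}
\varepsilon\ge\tfrac72\delta+\sum_i\rho_i-\begin{cases}\frac92&\text{if }|S|=4,\\ 0&\text{if }|S|\le 3.\end{cases}
\end{equation}
If $\delta\le 0$, then $s(K)\ge\mu_1\ge 8$ by~\eqref{eq-eps}, and we are done. So let $\delta\ge 1$.
As $\varepsilon$ is an integer, (b) follows from~\eqref{eq-main}.

{\bf Proof of (a).} By~\eqref{eq-main}, $\varepsilon\ge-1$. Suppose that $\varepsilon=-1$.
Then $|S|=4$, $\delta=1$, all $\rho_i$ vanish, and Lemma~\ref{lm-hyper} is tight for $H$.
So $H$ is $4$-uniform and unmarked, $\tau(H)=2$, and $|U|=9-m$, where $m=r+1$ is the number of edges.
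Each vertex misses some edge, so $4m\le(m-1)(9-m)$, that is, $(m-3)^2\le 0$.
Hence $m=3$, and each of the six vertices lies in exactly two edges.
In particular, $S$ splits into the pairs $S\cap e_1$ and $S\cap e_2$.
Any two vertices from different pairs extend to a transversal of $\cF_K$ of size at most $2+\sum_L\tau_L$.
So $K$ is special if $\tau_K=1+\sum_L\tau_L$, and $s(K)\ge 36$ otherwise.

{\bf Proof of (c).} By~\eqref{eq-main}, we may assume that $\delta=1$.
If $S\subseteq e_i$ for some $i$, then deleting $e_i$ does not lower $\tau^*(H)$.
Lemma~\ref{lm-hyper}, applied after this deletion, gives $\varepsilon\ge\frac72+\mu_i>7$.
Otherwise, the large node containing $S$ is a middle node, and so $Z=U\setminus S$ has at least three vertices.

Suppose that $\varepsilon\le 6$, that is, $9|Z|+\sum_i\mu_i\le 43$. Then $|Z|=3$ and $\sum_i\mu_i\le 16$.
So each $e_i$ has size four and consists of $Z$ and one vertex of $S=\{a,b\}$.
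Since no vertex lies in all edges of $H$, we get $r=2$, say $e_1=Z\cup\{a\}$ and $e_2=Z\cup\{b\}$, and both edges are marked.
If $a$ is the apex of $e_1$ or lies in its pair, then $a$ and a suitable vertex of $Z$ form a transversal that doubles $e_1$.
The same applies to $b$ and $e_2$.
In the remaining case, any two vertices of $Z$ that include both apexes double both edges, and they form a transversal together with $a$.
In all cases $\tau^*(H)\le 1$, contrary to $\delta=1$.

{\bf Proof of (d).} Let $g=\sum_i g_i$. All $C_i$ are large, so $\varepsilon\equiv-(\delta+g)\pmod 9$.
By~\eqref{eq-main}, $\varepsilon\ge\frac72\delta+\frac54g-\frac92$, which exceeds four if $\delta+g\ge 6$.
If $\delta+g\le 5$, the congruence and $\varepsilon\ge-1$ show that either $\varepsilon\ge 4$, or $\varepsilon=-1$, $\delta=1$ and $g=0$.
In the latter case, the proof of (a) shows that $K$ is special or $s(K)\ge 36$.
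Moreover, no lower side is special, and $s(K)\ge-1+\sum_L s(L)$.
By induction, this is at least three if there is a lower side. If there is none, then $\tau_K=1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-exact}]
Inside each of the $q$ exceptional cliques, choose four vertices and add a new vertex adjacent to exactly these four.
The resulting graph $G^+$ is $5$-chordal and has $n+q$ vertices.
Let $\cC$ consist of its maximal cliques of size at least two, other than the $q$ exceptional ones.
Each member of $\cC$ shares at most four vertices with any other maximal clique.
Replacing new vertices by neighbors turns a transversal of $\cC$ into a clique transversal of $G$.
So it suffices to prove that $9(n+q)-37\tau(\cC)\ge 11$.

The left side is a sum over the components of $G^+$.
Consider a component with $n'$ vertices, and let $\cF$ be a critical subfamily of its part of $\cC$ with the same value of $\tau$.
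If $n'\le 9$, then Theorem~\ref{thm-quarter} gives $\tau(\cF)\le 2$ and $9n'-37\tau(\cF)\ge 9-\tau(\cF)\ge 7$.
It therefore remains to show that a component with $n'\ge 10$ contributes at least $11$. This is clear if $\tau(\cF)\le 2$, so let $\tau(\cF)\ge 3$.
For every $Q\in\cF$, Lemma~\ref{lm-critical} gives
\[9n'-37\tau(\cF)=9|Q|-37+\sum_K s(K).\]
We apply Lemmas~\ref{lm-three} and~\ref{lm-sides}.
If $|Q|=3$, the right side is at least $-10+3\cdot 7=11$. If $|Q|=4$, it is at least $-1+3\cdot 4=11$.
If $\cF$ has no small member, choose $Q$ so that all other members lie in a single side $K$.
Then $\tau_K\ge 2$, the other sides contribute positively, and the right side is at least $8+3=11$.
\end{proof}

For $k=4$, the same decomposition gives the following. It improves on the bound $2(n-1)/7$ when $t+q<(n-8)/7$,
and it is tight for the graphs of Andreae and Flotow~\cite{af}, which have $n=7t+8$, $q=0$ and $\tau=2t+2$.

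\begin{proposition}\label{prop-four}
Let $G$ be a $4$-chordal graph with $n$ vertices and $t$ maximal $3$-cliques,
in which $q$ maximal cliques share at least four vertices with another maximal clique. Then $\tau(G)\le(n+t+q)/4$.
\end{proposition}

\begin{proof}
Add $q$ vertices as above, now with three neighbors each.
It then suffices to prove $4\tau(\cF)\le n+t$ for a connected graph and a critical family $\cF$
whose members share at most three vertices with other nodes.
Padding edges with new vertices extends the bound for $3$-uniform hypergraphs to
$4\tau(H)\le|V(H)|+\sum_e(4-|e|)$ for edges of size at most three.
Split a side $K$ of a member along $\cF$. By~\eqref{eq-split},
\[4\tau_K\le|U\setminus S_K|+\sum_i(4-|e_i|)+4\sum_L\tau_L.\]
Here $4-|e_i|\le|C_i\setminus e_i|$ if $C_i$ is large, and $4-|e_i|=|C_i\setminus e_i|+1$ if $|C_i|=3$.
By~\eqref{eq-vertices} and induction, $4\tau_K-|P_K|$ is at most the number of nodes of size three in $K$.
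Lemma~\ref{lm-critical}, applied to any member, finishes the proof.
\end{proof}

\section{Lower bounds}

Two constructions complete the proofs of Theorems~\ref{thm-k} and~\ref{thm-exact}.

\begin{proposition}
As $k\to\infty$, we have $c_k\ge(\ln k-(2+o(1))\ln\ln k)/k$.
\end{proposition}

\begin{proof}
Let $k$ be large. Put $\lambda=\ln k$, $x=\lceil\lambda\rceil$ and $t=\lfloor x(\lambda-2\ln\lambda-2\ln\ln\lambda)\rfloor\le x^2$.
Choose $k$ subsets of size $x^3$ of a set of size $x^4$, uniformly and independently.
One such subset avoids a fixed set of size $t$ with probability
\[\prod_{i=0}^{t-1}\Bigl(1-\frac{x^3}{x^4-i}\Bigr)\ge\Bigl(1-\frac1{x-1}\Bigr)^t\ge e^{-t/(x-2)}\ge e^{-t/x-3}\ge\frac{\lambda^2(\ln\lambda)^2}{e^3k}.\]
The expected number of transversals of size $t$ is therefore at most
$\exp\bigl(4x^2\ln x-e^{-3}\lambda^2(\ln\lambda)^2\bigr)<1$. Fix a choice with no such transversal.

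Replace each of the $x^4$ elements by $\lceil k/x^3\rceil$ vertices, and make all these vertices into one clique.
For each chosen subset, add a vertex adjacent to the at least $k$ vertices that replace its elements.
This graph is $k$-chordal and has at most $(x+2)k$ vertices.
The closed neighborhoods of the added vertices are maximal cliques, and no $t$ vertices meet all of them.
Hence $c_k\ge(t+1)/((x+2)k)$, which gives the claim.
\end{proof}

\begin{proposition}
For every $n\ge 10$, there is a $5$-chordal graph $G$ with $n$ vertices such that no two maximal cliques share five vertices
and $\tau(G)\ge\lfloor(9n-11)/37\rfloor$.
\end{proposition}

\begin{proof}
Let $J$ be the following graph on nine vertices. Split a $6$-clique into three pairs,
and for every two of the pairs add a vertex adjacent to their union.
Its three maximal $5$-cliques have no common vertex, so $\tau(J)\ge 2$.

For $j\ge 0$ and $0\le i\le 3j+3$, we build a graph $G_{j,i}$ from the disjoint union of
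\begin{itemize}
\item triangles $A_0,\ldots,A_j$ and $B_1,\ldots,B_j$,
\item $4$-cliques $D_1,\ldots,D_j$, and
\item $3j+3$ {\em end graphs}, of which $i$ are copies of $K_5$ and the others are copies of $J$.
\end{itemize}
To {\em link} a triangle to a $3$-clique, we add all six edges between that clique and one edge of the triangle, creating a $5$-clique.
For $1\le h\le j$, link $A_{h-1}$, $A_h$ and $B_h$ to three different $3$-cliques inside $D_h$.
For each end graph, link one triangle to a $3$-clique inside the largest clique of that end graph.
There are $6j+3$ links, and we make them so that each edge of each of the $2j+1$ triangles is used exactly once.

The links form a tree. So $G_{j,i}$ arises from complete graphs by repeated gluing along cliques, and it is chordal.
Three different triples in a $4$-clique cover all its edges, so $G_{j,i}$ is $5$-chordal.
Its only cliques with more than five vertices are the disjoint $6$-cliques in the copies of $J$,
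so no two maximal cliques share five vertices.
The maximal cliques of all the disjoint pieces stay maximal. Therefore
\[|V(G_{j,i})|=37j+30-4i\qquad\text{and}\qquad\tau(G_{j,i})\ge 9j+7-i.\]

Let $t=\lfloor(9n-11)/37\rfloor\ge 2$. We claim that some graph of the required kind has $\tau\ge t$ and $n'$ vertices, where $9n'-37t\le 19$.
Write $t=9j+7-i$ with $j\ge 0$ and $0\le i\le 8$. If $i\le 3j+3$, the graph $G_{j,i}$ has $9n'-37t=11+i$.
This leaves $t=2,3,8,9$. For these we use $J$ and the disjoint unions $J\cup K_5$, $G_{0,0}\cup K_5$ and $G_{0,0}\cup J$,
where $9n'-37t$ equals $7$, $15$, $19$ and $18$, respectively.
Since $9n\ge 37t+11$, we have $n'\le n$, and we finish by adding $n-n'$ isolated vertices.
\end{proof}

\end{document}
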